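# Postnikov's conjecture on inversion arrangements: a proof by two equal rows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hultman, Linusson, Shareshian and Sjöstrand proved that the inversion arrangement of an element $w$ of a finite reflection group has at most as many regions as there are elements below $w$ in Bruhat order. They also proved that, for permutations, equality holds exactly when $w$ avoids 4231, 35142, 42513 and 351624. We give a short proof of the whole theorem, assuming only the textbook descriptions of inversions and Bruhat order. The inequality comes from one inner product. The equality comes from the vanishing of a determinant with two equal rows.

## 1. Introduction

Let $W$ be a finite reflection group acting on a Euclidean space $V$, with length function $\ell$ and Bruhat order $\le$. The *inversion arrangement* of $w\in W$ consists of the mirrors of the reflections $t$ with $\ell(wt)<\ell(w)$. Let $\operatorname{re}(w)$ be its number of regions, and let $\operatorname{br}(w)=\#\{u: u\le w\}$. (Using $tw$ in place of $wt$ amounts to replacing $w$ by $w^{-1}$, which does not change $\operatorname{br}(w)$.)

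We compose permutations of $[n]=\{1,\dots,n\}$ from right to left. For $w\in S_n$, the arrangement consists of the hyperplanes $x_i=x_j$ in $\mathbb R^n$ with $i<j$ and $w(i)>w(j)$. These pairs $\{i,j\}$ are the edges of the *inversion graph* $G_w$ on $[n]$. We say that $w$ *contains* $\pi\in S_m$ if some subsequence of $w(1),\dots,w(n)$ is in the same relative order as $\pi(1),\dots,\pi(m)$. Otherwise $w$ *avoids* $\pi$.

**Theorem** (Hultman, Linusson, Shareshian, Sjöstrand [6]; conjectured for $S_n$ by Postnikov [8]).

**(A)** For every finite reflection group $W$ and every $w\in W$, we have $\operatorname{re}(w)\le \operatorname{br}(w)$.

**(B)** For $w\in S_n$, equality holds if and only if $w$ avoids the four patterns $4231$, $35142$, $42513$ and $351624$.

### Previous proofs

In [6], part (A) is proved by an injection into the Bruhat interval, using an EL-labelling and Carter's lemma [2] on reflection length. The hard part of the theorem is the "if" direction of (B). It is proved there by matching recurrences for $\operatorname{re}$ and $\operatorname{br}$, with a case analysis of "light" and "heavy reduction pairs". That proof quotes Sjöstrand's right hull theorem [9]. Lewis and Morales [7] later used the same reduction pairs to obtain a $q$-analogue.

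The simplest earlier proof that we know is Hultman's [5], which Woo [12] extended to type B. Hultman shows that the injection is onto if and only if, for all $u\le w$, the directed and undirected distances from $u$ to $w$ in the Bruhat graph agree. This uses Carter's lemma, the strong exchange property, and a minimal counterexample argument on lexicographically maximal subwords. A second induction derives the distance condition from the right hull theorem. The right hull theorem, the injectivity, and the "only if" direction of (B) are quoted from [9] and [6].

### What is new

1. **A direct proof of the hard direction (Section 4).** To each colouring of $G_w$ we attach a 0–1 matrix. It is the identity matrix if the colouring is proper, and it has two equal rows otherwise. Summing the determinants gives $\operatorname{re}(w)=\operatorname{br}(w)$. This computation replaces Hultman's criterion and both of his inductions. It does not use the injection, reduced words, reflection length or the Bruhat graph.
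2. **A proof of injectivity by one inner product (Lemma 2).** The map is that of [6], but Carter's lemma and the inductions of [6, §3] are no longer needed. The argument applies to any sequence of Euclidean reflections.

The other ingredients are known, and we prove them too so that no difficulty is left in a citation. They are the classical region count (Lemma 1), the direction of Sjöstrand's theorem that we need (Lemma 3), and the four witnesses of [6] for the "only if" direction (Section 5).

### What we assume

We use two standard facts.

**Subwords** [1, Corollary 1.4.4 and Theorem 2.2.2]. Let $w=s_k\cdots s_1$ be a reduced word. The reflections $t$ with $\ell(wt)<\ell(w)$ are the elements $t_i=s_1\cdots s_{i-1}s_is_{i-1}\cdots s_1$ for $i\in[k]$. The elements $u\le w$ are the products of the subwords of $s_k\cdots s_1$.

**Rank criterion** [1, Theorem 2.1.5]. Draw $u\in S_n$ as a matrix with a dot in row $i$ and column $u(i)$ for each $i$. For $0\le p,q\le n$, the *cut* $(p,q)$ consists of the line just below row $p$ and the line just right of column $q$. The numbers of dots in its northeast and southwest quadrants are
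$$
\mathrm{NE}_u=\#\{i\le p: u(i)>q\},\qquad \mathrm{SW}_u=\#\{i>p: u(i)\le q\}.
$$
Then $u\le w$ if and only if $\mathrm{NE}_u\le \mathrm{NE}_w$ at every cut.

Since $\mathrm{NE}_u-\mathrm{SW}_u=p-q$ for every $u$, the inequality at a given cut is equivalent to $\mathrm{SW}_u\le\mathrm{SW}_w$. If $u$ and $w$ agree outside a set $C$ of rows, the other dots cancel, so we need only count the dots in rows of $C$.

## 2. The inequality

Let $H_1,\dots,H_k$ be any linear hyperplanes in $V$, and let $t_i$ be the orthogonal reflection in $H_i$. For $I=\{i_1<\dots<i_m\}\subseteq[k]$ and $j\in[k]$, put
$$
t_I=t_{i_m}\cdots t_{i_1},\qquad X_{I,j}=\bigcap_{i\in I,\ i<j}H_i ,
$$
where an empty intersection is $V$. Call $I$ *admissible* if $X_{I,j}\not\subseteq H_j$ for every $j\in[k]$. These are the usual sets with no broken circuit. The next lemma is classical; see [11, 13].

**Lemma 1.** The number of regions of $H_1,\dots,H_k$ equals the number of admissible sets. If the hyperplanes are $x_a=x_b$ for the edges $\{a,b\}$ of a graph $G$ on $[n]$, this number is also $(-1)^n\chi_G(-1)$, where $\chi_G$ is the chromatic polynomial.

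*Proof.* For a subspace $X$, let $U_j(X)=X\setminus(H_j\cup\dots\cup H_k)$, and let $r_j(X)$ be its number of components. Then $r_{k+1}(X)=1$, and $r_j(X)=0$ if $X\subseteq H_j$. If $X\not\subseteq H_j$, then
$$
r_j(X)=r_{j+1}(X)+r_{j+1}(X\cap H_j).
$$
Indeed, the components of $U_{j+1}(X)$ are convex and open in $X$. Those that meet $H_j$ are cut in two, and their intersections with $H_j$ are the components of $U_{j+1}(X\cap H_j)$.

Expand $r_1(V)$ by this rule, and record the set $I$ of steps at which the second term is taken. An admissible $I$ contributes $1$, and any other $I$ contributes $0$.

For a graph, count the points of $[N]^n$ in $U_j(X)$ instead. The same rule holds with a minus sign, and the final value is $N^{\dim X}$. Hence $\chi_G(N)=\sum_I(-1)^{|I|}N^{n-|I|}$, summed over the admissible sets. Put $N=-1$. ∎

**Lemma 2.** Distinct admissible sets $I$ have distinct products $t_I$.

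*Proof.* Suppose that $I\ne J$ are admissible and $t_I=t_J$. Let $j$ be the largest index in exactly one of them, say $j\in I$. Cancelling the factors with larger indices gives $t_jg=h$, where $g=t_{I\cap[j-1]}$ and $h=t_{J\cap[j-1]}$.

Choose $x\in X_{I,j}\setminus H_j$ and $y\in X_{J,j}\setminus H_j$. Then $gx=x$ and $hy=y$. If $\alpha$ is a unit normal to $H_j$, we get
$$
\langle x,y\rangle=\langle hx,hy\rangle=\langle t_jx,y\rangle=\langle x,y\rangle-2\langle x,\alpha\rangle\langle y,\alpha\rangle .
$$
So $x$ or $y$ lies in $H_j$, a contradiction. ∎

**Proof of (A).** Take a reduced word $w=s_k\cdots s_1$ and the reflections $t_i=s_1\cdots s_i\cdots s_1$. The product $wt_I$ is obtained from this word by deleting the letters with indices in $I$, so $wt_I\le w$. By Lemmas 1 and 2, the admissible sets give $\operatorname{re}(w)$ distinct such elements. ∎

## 3. The right hull

From now on $w\in S_n$. For $C\subseteq[n]$ and $i\in C$, define the interval
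$$
R_C(i)=\Big[\ \min_{j\in C,\ j\ge i}w(j),\ \ \max_{j\in C,\ j\le i}w(j)\ \Big].
$$
Write $R(i)=R_{[n]}(i)$, so that $w(i)\in R_C(i)\subseteq R(i)$. The intervals $R(i)$ are the rows of Sjöstrand's *right hull* of $w$.

Part (b) below is due to Sjöstrand [9]. We reach one of Fulton's essential cuts [3] by a single extremal choice. The four patterns then arise as in the argument of Gasharov and Reiner [4], which Sjöstrand also follows.

**Lemma 3.** Let $u\in S_n$.

(a) If $u\le w$ and $u$ agrees with $w$ outside $C$, then $u(i)\in R_C(i)$ for all $i\in C$. In particular, $u\le w$ implies $u(i)\in R(i)$ for all $i$.

(b) If $w$ avoids the four patterns and $u(i)\in R(i)$ for all $i$, then $u\le w$.

*Proof.* (a) Count only dots in rows of $C$. The dot $(i,u(i))$ lies northeast of the cut $(i,u(i)-1)$ and southwest of the cut $(i-1,u(i))$. By the rank criterion, $w$ also has a dot in each of these two quadrants. These dots give the upper and lower bounds on $u(i)$.

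(b) Suppose $u\not\le w$. Call a cut *bad* if $\mathrm{NE}_u>\mathrm{NE}_w$, or equivalently $\mathrm{SW}_u>\mathrm{SW}_w$. Choose a bad cut $(p,q)$ with $\mathrm{NE}_w+\mathrm{SW}_w$ as small as possible.

Both quadrants contain a dot of $u$. Since $u(i)\in R(i)$ for all $i$, both contain a dot of $w$. Thus there are rows $a,b$ with
$$
a\le p<b,\qquad w(b)\le q<w(a).
$$

No dot of $w$ in either quadrant is adjacent to a line of the cut. Otherwise, move that line past the dot. The dot's quadrant loses one dot of $w$ and at most one dot of $u$, so the cut stays bad. The opposite quadrant gains no dot of $w$. This contradicts minimality.

Writing $c=w^{-1}(q)$ and $d=w^{-1}(q+1)$, we therefore have
$$
c\le p<d,\qquad w(p)\le q<w(p+1),
$$
$$
a<p<p+1<b,\qquad w(b)<q<q+1<w(a).
$$
Call a row $z$ *inner* if $a<z<b$ and $w(b)<w(z)<w(a)$. The displayed inequalities give two alternatives:

- Either some $x\in\{c,p\}$ is inner, or else $c<a$ and $w(p)<w(b)$.
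- Either some $y\in\{p+1,d\}$ is inner, or else $d>b$ and $w(p+1)>w(a)$.

Any such $x$ satisfies $x\le p$ and $w(x)\le q$. Any such $y$ satisfies $y>p$ and $w(y)>q$. So the four combinations produce the four patterns:

| inner $x$? | inner $y$? | rows, in increasing order | pattern of $w$ in these rows |
|---|---|---|---|
| yes | yes | $a,\ x,\ y,\ b$ | $4231$ |
| no | yes | $c,\ a,\ p,\ y,\ b$ | $35142$ |
| yes | no | $a,\ x,\ p+1,\ b,\ d$ | $42513$ |
| no | no | $c,\ a,\ p,\ p+1,\ b,\ d$ | $351624$ |

This contradicts the hypothesis on $w$. ∎

## 4. Avoiding the patterns gives equality

Let $w$ avoid the four patterns. Take any colouring $f:[n]\to[N]$, and let $C(i)$ be the colour class of $i$. Define an $n\times n$ matrix by
$$
M_f(i,j)=\begin{cases}1&\text{if } j\in C(i)\text{ and }w(j)\in R_{C(i)}(i),\\ 0&\text{otherwise.}\end{cases}
$$
We compute $\det M_f$ in two ways.

**By looking at the rows.** If $f$ is a proper colouring of $G_w$, then $w$ is increasing on each colour class. So $R_{C(i)}(i)=\{w(i)\}$ for all $i$, and $M_f$ is the identity matrix.

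Otherwise some colour class $C$ has elements $i<j$, consecutive in $C$, with $w(i)>w(j)$. Passing from $i$ to $j$ then changes neither the minimum nor the maximum in the definition of $R_C$. So $R_C(i)=R_C(j)$, and rows $i$ and $j$ of $M_f$ are equal.

Thus $\det M_f$ is $1$ if $f$ is proper and $0$ if it is not.

**By expanding.** We claim that, for $\sigma\in S_n$,
$$
\prod_{i}M_f(i,\sigma(i))=1\quad\Longleftrightarrow\quad f\circ\sigma=f\ \text{ and }\ w\sigma\le w. \tag{1}
$$
Both sides require $f\circ\sigma=f$, so assume this and put $u=w\sigma$. The left side now says that $u(i)\in R_{C(i)}(i)$ for all $i$. This implies $u\le w$ by Lemma 3(b).

Conversely, let $u\le w$ and let $C$ be a colour class. Since $u(C)=w(C)$, there is a permutation $v$ that equals $u$ on $C$ and equals $w$ elsewhere. Both $u(i)$ and $w(i)$ lie in $R(i)$ for every $i$, so $v\le w$ by Lemma 3(b). Lemma 3(a) now gives $u(i)=v(i)\in R_C(i)$ for all $i\in C$. This proves (1).

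**Summing over colourings.** A permutation $\sigma$ preserves exactly $N^{\operatorname{cyc}(\sigma)}$ colourings, where $\operatorname{cyc}(\sigma)$ is its number of cycles, fixed points included. The two computations therefore give
$$
\chi_{G_w}(N)=\sum_{f:[n]\to[N]}\det M_f=\sum_{\sigma:\ w\sigma\le w}\operatorname{sgn}(\sigma)\,N^{\operatorname{cyc}(\sigma)}. \tag{2}
$$
The outer expressions are polynomials that agree at all positive integers $N$, so they agree at $N=-1$. Since $\operatorname{sgn}(\sigma)=(-1)^{n-\operatorname{cyc}(\sigma)}$, every term on the right then equals $(-1)^n$. By Lemma 1,
$$
\operatorname{re}(w)=(-1)^n\chi_{G_w}(-1)=\operatorname{br}(w).
$$
This proves the "if" direction of (B). ∎

## 5. Containing a pattern gives strict inequality

In $S_n$, the reflections $t_i$ in the proof of (A) are the transpositions along the edges of $G_w$. For an admissible set $I$, the cycles of $t_I$ are the connected components of the graph on $[n]$ with edges $t_i$, $i\in I$. To see this, add the edges in increasing order of index. The condition $X_{I,j}\not\subseteq H_j$ says that a new edge $t_j$ joins two different components. Multiplying by $t_j$ then merges the two corresponding cycles.

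If $\operatorname{re}(w)=\operatorname{br}(w)$, then every $u\le w$ equals $wt_I$ for an admissible $I$. So equality implies:

$(*)$ For every $u\le w$, each cycle of $w^{-1}u$ induces a connected subgraph of $G_w$.

Each of the four patterns $\pi$ violates $(*)$. The witnesses $v$ are those of [6, Theorem 4.1].

| $\pi$ | $v$ | $\pi^{-1}v$ | $G_\pi$ has no edge between |
|---|---|---|---|
| $4231$ | $1324$ | $(1\,4)(2\,3)$ | $\{2\}$ and $\{3\}$ |
| $35142$ | $12435$ | $(2\,5)(1\,3\,4)$ | $\{1,3\}$ and $\{4\}$ |
| $42513$ | $13245$ | $(1\,4)(2\,5\,3)$ | $\{2\}$ and $\{3,5\}$ |
| $351624$ | $124356$ | $(2\,5)(1\,3\,6\,4)$ | $\{1,3\}$ and $\{4,6\}$ |

In each line, $v$ is a simple transposition $(p\ \,p{+}1)$ with $\pi([p])\ne[p]$. So $v$ occurs in every reduced word for $\pi$, and $v\le\pi$. The last column shows that the second listed cycle induces a disconnected subgraph.

Now suppose that $w$ contains $\pi$ in a set $C$ of positions. Let $u$ be obtained from $w$ by rearranging the entries in these positions into the relative order $v$. The rank criterion, applied to the rows of $C$, gives $u\le w$. Number the elements of $C$ in increasing order. Then $w^{-1}u$ acts on $C$ as $\pi^{-1}v$, and $G_w$ induces $G_\pi$ on $C$. Hence $(*)$ fails, and $\operatorname{re}(w)<\operatorname{br}(w)$.

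This completes the proof of the Theorem. ∎

## 6. Remarks

**The map of [6].** With all products written in the opposite order, $I\mapsto wt_I$ is the map $\phi$ of [6], in the broken-circuit form given in [5, §2]. So we have also proved Theorems 3.3 and 3.4 of [6]: $\phi$ is always injective, and in $S_n$ it is surjective exactly when $w$ avoids the four patterns.

**The chromatic identity.** Identity (2) is a form of [6, Theorem 8.1], where it is deduced from the main theorem. The simplification in Section 4 comes from proving this identity first.

## References

1. A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics 231, Springer, 2005.
2. R. W. Carter, Conjugacy classes in the Weyl group, *Compositio Math.* 25 (1972), 1–59.
3. W. Fulton, Flags, Schubert polynomials, degeneracy loci, and determinantal formulas, *Duke Math. J.* 65 (1992), 381–420.
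4. V. Gasharov and V. Reiner, Cohomology of smooth Schubert varieties in partial flag manifolds, *J. London Math. Soc.* 66 (2002), 550–562.
5. A. Hultman, Inversion arrangements and Bruhat intervals, *J. Combin. Theory Ser. A* 118 (2011), 1897–1906.
6. A. Hultman, S. Linusson, J. Shareshian and J. Sjöstrand, From Bruhat intervals to intersection lattices and a conjecture of Postnikov, *J. Combin. Theory Ser. A* 116 (2009), 564–580; arXiv:0710.1220.
7. J. B. Lewis and A. H. Morales, Combinatorics of diagrams of permutations, *J. Combin. Theory Ser. A* 137 (2016), 273–306.
8. A. Postnikov, Total positivity, Grassmannians, and networks, arXiv:math/0609764.
9. J. Sjöstrand, Bruhat intervals as rooks on skew Ferrers boards, *J. Combin. Theory Ser. A* 114 (2007), 1182–1198.
10. M. Skandera, Characters and chromatic symmetric functions, arXiv:2010.00458.
11. R. P. Stanley, An introduction to hyperplane arrangements, in *Geometric Combinatorics*, IAS/Park City Math. Ser. 13, Amer. Math. Soc., 2007, 389–496.
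12. A. Woo, Hultman elements for the hyperoctahedral groups, arXiv:1710.06490.
13. T. Zaslavsky, Facing up to arrangements: face-count formulas for partitions of space by hyperplanes, *Mem. Amer. Math. Soc.* 154 (1975).

**Acknowledgement.** Summing block determinants over colourings, as in (2), is a familiar device from the theory of immanants (the Littlewood–Merris–Watkins identities). See [10] for the connection between immanants and chromatic symmetric functions.
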